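\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}

\title{A short proof of the characterization of Sidon spaces\\ in the sum of two cosets of a subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castello, Polverino, Santonastaso and Zullo proved that, if $\gamma$ has degree greater than two over $\fqk$, then the Sidon property of an $\fq$-subspace of $\fqk+\gamma\fqk$ can be tested with scalars from $\fqk$ alone. Their proof is a case analysis of a system of quadratic equations. We prove the full statement in two paragraphs, using a symmetry and the fact that two independent vectors span a plane. The argument also applies to certain sums of more than two cosets of $\fqk$.
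\end{abstract}

\noindent\textbf{Keywords}: Sidon space; cyclic subspace code; subfield

\smallskip
\noindent\textbf{MSC2020}: 11T99; 11T71; 94B05.

\section{Introduction}

Sidon spaces first appeared in the work of Bachoc, Serra and Z\'emor \cite{BSZ} on Vosper's theorem for field extensions. An $\fq$-subspace $V$ of $\fqn$ is a \textbf{Sidon space} (over $\fq$) when
\[
ab=cd\quad\Longrightarrow\quad\{a\fq,b\fq\}=\{c\fq,d\fq\}
\]
for $a,b,c,d\in V\setminus\{0\}$. These spaces matter in coding theory because they generate the optimal full-length one-orbit cyclic subspace codes. In terms of intersections, this correspondence takes the following form.

\begin{theorem}[{\cite[Lemma 34]{RRT}}]\label{thm:codes}
An $\fq$-subspace $V$ of $\fqn$ is a Sidon space if and only if $\dim_{\fq}(V\cap\alpha V)\le 1$ for every $\alpha\in\fqn\setminus\fq$.
\end{theorem}

Many known examples lie in a sum $\fqk+\gamma\fqk$, where $k\mid n$. The first was the space $\{u+u^q\gamma\colon u\in\fqk\}$ of Roth, Raviv and Tamo \cite[Theorem 12]{RRT}, who recover the factors of a product from the roots of a quadratic polynomial. Castello, Polverino, Santonastaso and Zullo then characterized all the Sidon spaces in such a sum \cite[Theorems 3.3 and 3.4]{CPSZ}. Their main result is that, when $\gamma$ has degree greater than two over $\fqk$, the answer is given by a condition over $\fqk$ in which $\gamma$ does not occur. Their constructions from scattered polynomials, binomials and direct sums depend on it. For later work on spaces of this shape, see \cite{Castello,CGPZ}.

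The only proof of the general statement that we know is the original one. It expands a product in the powers of $\gamma$, obtains three equations in eight coordinates, and treats five cases according to which coordinates vanish.

Our proof needs neither these equations nor a factorization of polynomials. We write a failure of the Sidon property as four elements $a,\lambda a,\mu a,\lambda\mu a$ of $V$. One of $\lambda,\mu$ must lie in $\fqk$, and by symmetry it does not matter which. The first of these two facts is known: it says that $\fqk+\gamma\fqk$ is a Sidon space over $\fqk$, and two-dimensional Sidon spaces are described in an appendix of \cite{RRT} and in \cite[Section 4]{CGPZ}. We reprove it by the standard device of looking at the multipliers that preserve a subspace. Our contribution is the observation that this fact and the symmetry give the whole characterization.

Section \ref{sec:char} contains the proof, which relies on no other result. In Section \ref{sec:constr} we apply it to sums of more cosets and to direct sums.

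\section{Characterization of Sidon spaces}\label{sec:char}

Let $k\mid n$, let $\gamma\in\fqn\setminus\fqk$, and put $W=\fqk+\gamma\fqk$. For an $\fq$-subspace $U$ of $\fqk^2$, of any dimension, and for $(u,v)\in U$, we use the notation of \cite{CPSZ}:
\begin{align*}
V_{U,\gamma}&=\{x+y\gamma\colon (x,y)\in U\},\\
S^\gamma_{(u,v)}&=\{\lambda\in\fqn\colon \lambda(u+v\gamma)\in V_{U,\gamma}\},\\
S_{(u,v)}&=\{\lambda\in\fqk\colon \lambda(u,v)\in U\}.
\end{align*}
The last two sets always contain $\fq$.

\begin{definition}[\cite{CPSZ}]
The subspace $U$ has the \textbf{Sidon space property with respect to $\gamma$} if $S^\gamma_{w}\cap S^\gamma_{w'}=\fq$ whenever $w,w'\in U$ are $\fq$-linearly independent. It has the \textbf{Sidon space property} if $S_{w}\cap S_{w'}=\fq$ for all such $w,w'$.
\end{definition}

The map $(u,v)\mapsto u+v\gamma$ is an $\fqk$-linear bijection from $\fqk^2$ to $W$ which takes $U$ to $V_{U,\gamma}$. We may therefore index the two sets by $a=u+v\gamma$, and then $S_a=S_a^\gamma\cap\fqk$.

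\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{CPSZ}}]\label{thm:main}
Let $U$ be an $\fq$-subspace of $\fqk^2$ and let $\gamma\in\fqn\setminus\fqk$. The following are equivalent:
\begin{itemize}
\item[i)] $V_{U,\gamma}$ is a Sidon space;
\item[ii)] $U$ has the Sidon space property with respect to $\gamma$.
\end{itemize}
If $[\fqk(\gamma):\fqk]>2$, they are also equivalent to:
\begin{itemize}
\item[iii)] $U$ has the Sidon space property.
\end{itemize}
\end{theorem}

\begin{proof}
Put $V=V_{U,\gamma}$ and consider the condition
\begin{equation}\label{eq:four}
a,\ \lambda a,\ \mu a,\ \lambda\mu a\in V,\qquad\text{with } a\neq0\text{ and }\lambda,\mu\in\fqn\setminus\fq.
\end{equation}
Nonzero elements satisfy $ab=cd$ exactly when $c=\lambda a$, $d=\mu a$ and $b=\lambda\mu a$ for some $\lambda,\mu$, and then $\{a\fq,b\fq\}=\{c\fq,d\fq\}$ exactly when $\lambda$ or $\mu$ lies in $\fq$. So i) fails if and only if \eqref{eq:four} has a solution. Read differently, \eqref{eq:four} says that $a,\mu a$ is an $\fq$-independent pair in $V$ and that $\lambda\in(S^\gamma_a\cap S^\gamma_{\mu a})\setminus\fq$. So ii) also fails if and only if \eqref{eq:four} has a solution, and iii) fails if and only if it has a solution with $\lambda\in\fqk$.

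Now let $[\fqk(\gamma):\fqk]>2$, that is, $\gamma^2\notin W$. Since \eqref{eq:four} is symmetric in $\lambda$ and $\mu$, it suffices to show that in every solution one of them lies in $\fqk$. If $\mu\notin\fqk$, then $a,\mu a$ is an $\fqk$-basis of $W$. Multiplication by $\lambda$ sends this basis into $W$, so $\lambda W\subseteq W$. In particular $\lambda=\lambda\cdot1=x+y\gamma$ with $x,y\in\fqk$, and $y\gamma^2=\lambda\gamma-x\gamma\in W$. Hence $y=0$ and $\lambda\in\fqk$.
\end{proof}

The assumption on the degree cannot be removed, as was shown in \cite[Example 3.2]{CPSZ} for $q=3$. The next example works for every $q$.

\begin{example}
Let $k$ be odd, $n=2k$, $\gamma\in\mathbb{F}_{q^2}\setminus\fq$ and $U=\fq\times\fq$. Then $S_w=\fq$ for every nonzero $w\in U$, so iii) holds. However, $V_{U,\gamma}=\mathbb{F}_{q^2}$ is not a Sidon space, because $1\cdot\gamma^2=\gamma\cdot\gamma$.
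\end{example}

\section{Constructions of Sidon spaces}\label{sec:constr}

The definitions of $S_w$ and of the Sidon space property make sense for $\fq$-subspaces of $\fqk^r$, for any $r$. The conclusions of \cite{CPSZ} ask about spaces that need more than two cosets, and the proof above covers a family of them.

\begin{corollary}\label{cor:more}
Let $\gamma_1,\dots,\gamma_r\in\fqn$ be an $\fqk$-basis of a Sidon space $W$ over $\fqk$, and let $U$ be an $\fq$-subspace of $\fqk^r$. Then
\[
V=\{u_1\gamma_1+\dots+u_r\gamma_r\colon (u_1,\dots,u_r)\in U\}
\]
is a Sidon space over $\fq$ if and only if $U$ has the Sidon space property.
\end{corollary}

\begin{proof}
The first paragraph of the proof of Theorem \ref{thm:main} applies unchanged, since it only uses an $\fqk$-linear identification of $U$ with $V$. Given a solution of \eqref{eq:four}, apply the Sidon property of $W$ over $\fqk$ to $a\cdot\lambda\mu a=\lambda a\cdot\mu a$. It gives $\lambda\in\fqk$ or $\mu\in\fqk$, and by symmetry we may assume $\lambda\in\fqk$.
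\end{proof}

\begin{remark}
By \cite[Lemma 20]{RRT}, the hypothesis on $W$ holds if the products $\gamma_i\gamma_j$ with $i\le j$ are $\fqk$-linearly independent. An instance is $1,\gamma,\gamma^3$, where $\gamma$ has degree greater than six over $\fqk$.
\end{remark}

We also obtain the direct sum construction of \cite[Theorem 5.1]{CPSZ}, which is related to an earlier one of Li and Liu \cite[Lemma 3.1]{LiLiu}, together with its converse.

\begin{corollary}
Let $V_1,V_2$ be $\fq$-subspaces of $\fqk$ and let $[\fqk(\gamma):\fqk]>2$. Then $V_1+\gamma V_2$ is a Sidon space if and only if $V_1$ and $V_2$ are Sidon spaces and $\dim_{\fq}(V_1\cap\alpha V_2)\le1$ for every $\alpha\in\fqk^*$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to $U=V_1\times V_2$. Condition iii) says that, for every $\lambda\in\fqk\setminus\fq$, the space
\[
\{w\in U\colon\lambda w\in U\}=(V_1\cap\lambda^{-1}V_1)\times(V_2\cap\lambda^{-1}V_2)
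\]
has dimension at most one. This means that each factor has dimension at most one and that one of the factors is zero. By Theorem \ref{thm:codes}, the first requirement holds for all $\lambda$ if and only if $V_1$ and $V_2$ are Sidon spaces.

The second requirement fails if and only if $a,\lambda a\in V_1$ and $b,\lambda b\in V_2$ for some nonzero $a,b$ and some $\lambda\in\fqk\setminus\fq$. Writing $\alpha=a/b$, this says that some $V_1\cap\alpha V_2$ contains an $\fq$-independent pair $a,\lambda a$.
\end{proof}

\section{Conclusions and open problems}

The only property of $\fqk+\gamma\fqk$ needed for the characterization is that it is a Sidon space over $\fqk$. For a general $V$, the test over $\fqk$ misses precisely those solutions of \eqref{eq:four} in which both $\lambda$ and $\mu$ lie outside $\fqk$. Two questions remain.
\begin{itemize}
\item Suppose that $\gamma$ has degree two over $\fqk$ and that $U$ has the Sidon space property. For which $\gamma$ do such solutions exist? For the graph of $x^{q^s}$ with $\gcd(s,k)=1$, the answer depends on the norm of $\gamma$; see \cite{RRT,CPSZ,CGPZ}.
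\item If $W$ is not a Sidon space over $\fqk$, which conditions on $U$ make the conclusion of Corollary \ref{cor:more} true?
\end{itemize}

\end{document}
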